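\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\s}{\mathbf s}
\newcommand{\ts}{\mathbf t}
\newcommand{\CFinf}{\mathbb{CF}^{\infty}}
\newcommand{\CFm}{\mathbb{CF}^{-}}
\newcommand{\HFm}{\mathbb{HF}^{-}}
\newcommand{\MCF}{\mathbb{MCF}^{\infty}}
\newcommand{\Fil}{\mathcal F}
\newcommand{\Char}{\mathrm{Char}}
\newcommand{\Vertices}{\mathrm{Vert}}

\begin{document}

\title{A short proof of the surgery formula in lattice homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma_{v_0}$ be a plumbing forest with a single unframed vertex $v_0$,
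whose complement is negative definite. Ozsv\'ath, Stipsicz and Szab\'o showed
that the master complex of $\Gamma_{v_0}$ determines the lattice homology of
the negative definite graphs obtained by framing $v_0$. We give a short proof
of this theorem. After rescaling its generators, the lattice chain complex
becomes a Koszul complex with one operator for each vertex. The master complex
arises by leaving the operator of $v_0$ out of the differential, and the
surgery formula puts it back.
\end{abstract}
\maketitle

\section{Introduction}

Surgery formulae are among the main tools for computing Floer homologies of
3-manifolds: they express the invariants of the surgeries on a knot through
one filtered complex attached to the knot \cite{OSzint}. For boundaries of
negative definite plumbings of spheres, N\'emethi \cite{lattice} developed the
computations of \cite{OSzplum} into a combinatorial theory, \emph{lattice
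homology}, which is now known to agree (after completion) with Heegaard Floer
homology \cite{Zemke}. Knots were brought into this theory by Ozsv\'ath,
Stipsicz and Szab\'o \cite{OSS}, whose main result is a surgery formula.

To state it, let $\Gamma_{v_0}$ be a tree or forest in which all vertices but
$v_0$ carry integer framings, and assume that $G=\Gamma_{v_0}-v_0$ is negative
definite. The vertex $v_0$ equips the lattice chain complex of $G$ with a
filtration and a map $N$. Taken up to equivalence, these data form the
\emph{master complex} $\MCF(\Gamma_{v_0})$. Let $G'$ be the graph obtained by
giving $v_0$ the framing $m_0$, and let $\sigma\in\Q$ be this framing measured
relative to the rational Seifert framing, as in \eqref{eq:sigma} below.

\begin{thm}[{\cite[Theorems~1.1 and~5.1]{OSS}}]\label{thm:main}
Whenever $G'$ is negative definite, the $\F[U]$-module $\HFm(G')$ can be
recovered from $\MCF(\Gamma_{v_0})$ and the surgery coefficient $\sigma$.
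\end{thm}

The explicit form of the result is the mapping cone formula of
Theorem~\ref{thm:cone}. It holds on the chain level, and keeps track of the
gradings and of the spin$^c$ structures.

The differential of the lattice complex involves exponents $a_v,b_v$ which are
differences of minima over sets of vertices. The original proof shows, through
a series of identities between these exponents, that the Alexander grading
defines a filtration, that $N$ is a chain map, that one end of a mapping cone
is isomorphic to a sum of filtration levels, and that the maps in the cone are
the expected ones \cite[Lemmas~3.6, 4.2, 5.9 and Proposition~5.12]{OSS}.
Niemi-Colvin \cite{NC1} later described the knot complex by two height
functions on a cube complex. In \cite{NC2} he proved a refinement of the
surgery formula for filtered spaces, phrased through homotopy colimits, which
also treats the dual knot and the involutions. To recover
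Theorem~\ref{thm:main} along that route, one compares the height functions
with the Alexander grading and with the height function of $G'$. For a version
concerning weighted graded roots see \cite[Section~5]{AJP}.

Our proof removes the exponents from the differential altogether. In a
rescaled basis the lattice complex is the Koszul complex of commuting
operators $1+\tau_v$, indexed by the vertices. The operator $\tau_{v_0}$
therefore acts as a chain automorphism on the Koszul complex of the remaining
ones. Up to a power of $U$ this automorphism is $N$, and the Alexander
filtration is the preimage of the filtration by powers of $U$. Since a Koszul
complex is the mapping cone of its last operator, the four statements listed
above follow together. The only computation which involves the Alexander
grading is one subtraction (Lemma~\ref{lem:key}), and no height functions or
homotopy colimits are needed.

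Several ingredients have earlier sources. The operators $\tau_v$ encode the
adjunction relations of \cite{OSzplum}. The lattice differential was defined
in \cite{lattice} as a twisted cubical differential, and it is classical that
the cubical chain complex of $\mathbb R^n$ is a Koszul complex. (A Koszul
complex of different operators appears in connection with $L$-space links in
\cite[Section~1.4]{BLZ}.) Sorting the generators by whether they contain $v_0$
is the starting point of \cite[Section~5]{OSS}, and the formula in
Lemma~\ref{lem:key} is a form of Equation~(5.3) there. What we add is the
derivation of the whole structure from the single operator $\tau_{v_0}$. Our
proofs use the definitions of \cite{OSS} and none of its results.

Section~\ref{sec:lattice} recalls lattice homology and gives its Koszul
description. In Section~\ref{sec:knots} we read off the master complex from
$\tau_{v_0}$, and in Section~\ref{sec:surgery} we prove
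Theorem~\ref{thm:main}. The Appendix, which is not needed for the proof, uses
the same description to replace the mapping cone by a single subcomplex of the
master complex.

\subsection*{Notation}
We work over $\F=\Z/2\Z$. For a framed forest $G$, let $H(G)$ be the free
abelian group on $\Vertices(G)$ with its intersection form: $v\cdot v$ is the
framing of $v$, and for $v\ne w$ the product $v\cdot w$ is $1$ or $0$
according as $v,w$ are adjacent or not. A set of vertices is identified with
the sum of its elements. For $x\in H(G)$ we write $x^*$ for the functional
$y\mapsto x\cdot y$. The set $\Char(G)$ consists of the homomorphisms
$K\colon H(G)\to\Z$ with $K(x)\equiv x\cdot x\pmod 2$ for all $x$. Functionals
are extended to rational classes by linearity.

For $\Gamma_{v_0}$, $G$ and $G'$ as above, let $\lambda$ be the restriction of
$v_0^*$ to $H(G)$. As $G$ is definite, there is a unique $z\in H(G)\otimes\Q$
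such that $\Sigma=v_0+z$ is orthogonal to $H(G)$. Neither $\lambda$ nor $z$
depends on $m_0$. We put
\begin{equation}\label{eq:sigma}
\sigma=\Sigma^2=v_0\cdot\Sigma=m_0+\lambda(z).
\end{equation}
Thus $G'$ is negative definite exactly when $\sigma<0$.

\section{Lattice homology as a Koszul complex}\label{sec:lattice}

In this section $G$ may be any framed forest. Our conventions are those of
\cite[Section~2]{OSS}.

\subsection{The lattice chain complex}
For $K\in\Char(G)$, $x\in H(G)$ and $E\subset\Vertices(G)$ define the integers
\[
f(K,x)=\tfrac12\bigl(K(x)+x\cdot x\bigr),\qquad
g[K,E]=\min_{I\subset E}f(K,I).
\]
Expanding the square gives
\begin{equation}\label{eq:cocycle}
f(K,x+y)=f(K,x)+f(K+2x^*,y).
\end{equation}
The complex $\CFinf(G)$ is the free $\F[U,U^{-1}]$-module on the pairs
$[K,E]$, with
\[
\partial[K,E]=\sum_{v\in E}\Bigl(U^{a_v[K,E]}[K,E-v]
+U^{b_v[K,E]}[K+2v^*,E-v]\Bigr).
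\]
Here $a_v[K,E]$ and $b_v[K,E]$ are the minima of $f(K,I)-g[K,E]$ over the
subsets $I\subset E$ which avoid, respectively contain, $v$. Hence
$\min\{a_v,b_v\}=0$, and by \eqref{eq:cocycle}
\begin{equation}\label{eq:ab}
\begin{aligned}
a_v[K,E]&=g[K,E-v]-g[K,E],\\
b_v[K,E]&=f(K,v)+g[K+2v^*,E-v]-g[K,E].
\end{aligned}
\end{equation}
The $\F[U]$-span of the pairs $[K,E]$ is the subcomplex $\CFm(G)$, and its
homology is the \emph{lattice homology} $\HFm(G)$.

\subsection{A change of basis}
Let $M=M(G)$ be the free $\F[U,U^{-1}]$-module on $\Char(G)$, and let $M^-$ be
the $\F[U]$-span of $\Char(G)$. For $x\in H(G)$ define a module map
$\tau_x\colon M\to M$ by
\[
\tau_x(K)=U^{f(K,x)}\,(K+2x^*).
\]
Equation~\eqref{eq:cocycle} says that $\tau_y\tau_x=\tau_{x+y}$, and
$\tau_0=1$. So the $\tau_x$ are commuting automorphisms. Now rescale the
generators, writing
\[
K\otimes e_E=U^{g[K,E]}[K,E],\qquad\text{so that}\qquad
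\CFinf(G)=\bigoplus_E M\otimes e_E.
\]

\begin{prop}\label{prop:koszul}
For $m\in M$ we have
\[
\partial(m\otimes e_E)=\sum_{v\in E}(1+\tau_v)m\otimes e_{E-v}.
\]
Moreover, $m\otimes e_E$ lies in $\CFm(G)$ if and only if $\tau_Im\in M^-$ for
all $I\subset E$.
\end{prop}

\begin{proof}
For the first claim, multiply the formula for $\partial[K,E]$ by $U^{g[K,E]}$
and use \eqref{eq:ab}. Since $\tau_I$ permutes the $\F$-basis $\{U^jK\}$ of
$M$, it suffices to check the second claim for $m=U^jK$. In that case both
conditions say that $j+f(K,I)\ge0$ for all $I\subset E$.
\end{proof}

\section{The knot filtration and the master complex}\label{sec:knots}

We return to $\Gamma_{v_0}$, fix a framing $m_0$, and abbreviate
$C=\CFinf(G)$ and $C^-=\CFm(G)$. For $L\in\Char(G')$ put
$i(L)=\frac12(L(\Sigma)+\Sigma^2)$. The following definition is from
\cite[Definitions~3.2, 3.5 and~4.1]{OSS}; we will see shortly that it makes
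sense.

\begin{defn}\label{def:AN}
Given a generator $[K,E]$ of $C$, let $L\in\Char(G')$ be the extension of $K$
for which $a_{v_0}[L,E\cup v_0]=b_{v_0}[L,E\cup v_0]=0$. The \emph{Alexander
grading} is
\[
A[K,E]=i(L),\qquad A(U^j[K,E])=A[K,E]-j.
\]
For $i\in\Q$ let $\Fil_i$ be the $\F$-span of the elements $U^j[K,E]$ of
Alexander grading at most $i$. The $U$-equivariant map $N\colon C\to C$ is
given by
\[
N[K,E]=U^{-\lfloor A[K,E]\rfloor}[K+2\lambda,E].
\]
\end{defn}

(In \cite{OSS} the last exponent is written as $i_{\s}-A[K,E]$, where $i_{\s}$
is the fractional part of $A[K,E]$.)

Let $B\subset\CFinf(G')$ be the subcomplex generated by the pairs $[L,E]$ with
$v_0\notin E$, and let $B^-=B\cap\CFm(G')$. Define
\[
\tau\colon B\to B,\qquad \tau(m\otimes e_E)=(\tau_{v_0}m)\otimes e_E.
\]
As $\tau_{v_0}$ commutes with every $\tau_v$, Proposition~\ref{prop:koszul}
shows that $\tau$ is a chain automorphism. We compute it in the original
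basis.

\begin{lem}\label{lem:key}
The number $A[K,E]$ is well defined and independent of $m_0$. The map
$L\mapsto i(L)$ is a bijection from the characteristic extensions of $K$ onto
$A[K,E]+\Z$, and for each such extension
\[
\tau[L,E]=U^{i(L)-A[K,E]}[L+2v_0^*,E].
\]
\end{lem}

\begin{proof}
By definition $\tau[L,E]=U^d[L+2v_0^*,E]$, where
\[
d=f(L,v_0)+g[K+2\lambda,E]-g[K,E].
\]
By \eqref{eq:ab}, $d$ is the value of $b_{v_0}-a_{v_0}$ on $[L,E\cup v_0]$.
Since $\min\{a_{v_0},b_{v_0}\}=0$, the condition in Definition~\ref{def:AN} is
that $d=0$. On the other hand,
\[
i(L)=\tfrac12(L+v_0^*)(v_0+z)=f(L,v_0)+\tfrac12(K+\lambda)(z).
\]
Subtracting, we find that $i(L)-d$ depends neither on $L(v_0)$ nor on $m_0$.
As $L$ runs through the characteristic extensions of $K$, the number
$f(L,v_0)$, and hence $d$, takes each integer value exactly once. So exactly
one extension has $d=0$, and the constant $i(L)-d$ equals $A[K,E]$.
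\end{proof}

For $i\in\Q$, let $B_i\subset B$ be the submodule generated by the $[L,E]$
with $i(L)=i$. Let $C_i\subset C$ be generated by the $[K,E]$ with
$A[K,E]\in i+\Z$; this depends only on $i$ modulo $1$. Put
$B_i^-=B_i\cap B^-$ and $C_i^-=C_i\cap C^-$. Since
$i(L+2x^*)=i(L)+x\cdot\Sigma$, each $B_i$ is a subcomplex and
$\tau B_i=B_{i+\sigma}$.

\begin{prop}\label{prop:dictionary}
The restriction $[L,E]\mapsto[L|_G,E]$ is an isomorphism of chain complexes
$B_i\to C_i$, taking $B_i^-$ onto $C_i^-$. Under these isomorphisms
\begin{enumerate}
\item $\tau\colon B_i\to B_{i+\sigma}$ becomes
$U^{\lfloor i\rfloor}N\colon C_i\to C_{i+\sigma}$, and
\item $B_i\cap\tau^{-1}B^-$ becomes $C_i\cap\Fil_i$.
\end{enumerate}
In particular, $N$ is a chain automorphism of $C$, and every $\Fil_i$ is a
subcomplex.
\end{prop}

\begin{proof}
Restriction is a chain map $B\to C$, because $f(L,I)=f(L|_G,I)$ when
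$v_0\notin I$. By Lemma~\ref{lem:key} it matches the generators of $B_i$
bijectively with those of $C_i$. The formula of that lemma gives (1), since
$i-A[K,E]=\lfloor i\rfloor-\lfloor A[K,E]\rfloor$ for a generator of $C_i$. It
also gives (2): $\tau$ permutes the $\F$-basis $\{U^j[L,E]\}$, and it sends
$U^j[L,E]\in B_i$ into $B^-$ exactly when $A[L|_G,E]-j\le i$.

The last assertion follows because $\tau$ is a chain automorphism,
$C=\bigoplus_{i\in\Q/\Z}C_i$, and $\Fil_i$ is the sum of the subcomplexes
$C_r\cap\Fil_r$ over $r\le i$.
\end{proof}

Thus $C$ is a doubly filtered complex, with the filtrations $\{U^jC^-\}$ and
$\{\Fil_i\}$, and with a splitting indexed by $\Q/\Z$ (which coarsens the
splitting by spin$^c$ structures). Writing $S_i=C_i^-\cap\Fil_i$, the chain
map $N$ satisfies
\begin{equation}\label{eq:compatible}
U^{\lfloor i\rfloor}N(S_i)\subset C^-_{i+\sigma}\qquad\text{for all }i\in\Q.
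\end{equation}
This condition involves $\sigma$ only modulo $1$, so it does not depend on
$m_0$.

\begin{defn}[{cf.\ \cite[Definitions~4.3 and~4.4]{OSS}}]
A \emph{model} is a doubly filtered complex over $\F[U,U^{-1}]$ with a
splitting and a chain map $N$ as above, satisfying \eqref{eq:compatible}. An
\emph{equivalence} of models is a doubly filtered chain homotopy equivalence
which commutes with $N$; the equivalence, its homotopy inverse and the
homotopies are understood to be $U$-equivariant and to respect the splittings.
The \emph{master complex} $\MCF(\Gamma_{v_0})$ is the equivalence class of the
model $C=\CFinf(G)$.
\end{defn}

Condition~\eqref{eq:compatible} is not spelled out in the definition in
\cite{OSS}. It is exactly what is needed to write down the surgery formula for
a given representative, and we have seen that the complex of any graph
satisfies it.

\section{The surgery formula}\label{sec:surgery}

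For a model $C$, let $\mathbb X_\sigma(C)$ be the mapping cone of
\[
\eta_1+\eta_2\colon\bigoplus_{i\in\Q}S_i\longrightarrow
\bigoplus_{i\in\Q}C_i^-,
\]
where on $S_i$ the map $\eta_1$ is the inclusion into the summand of index
$i$, and $\eta_2$ is the map $U^{\lfloor i\rfloor}N$ into the summand of index
$i+\sigma$.

\begin{thm}\label{thm:cone}
The chain complexes $\CFm(G')$ and $\mathbb X_\sigma(\CFinf(G))$ are
isomorphic over $\F[U]$.
\end{thm}

\begin{proof}
For $y=m\otimes e_E\in B$ write $\hat y=m\otimes e_{E\cup v_0}$, and extend
this notation linearly. Every element of $\CFinf(G')$ is uniquely of the form
$x+\hat y$ with $x,y\in B$. Apply Proposition~\ref{prop:koszul} to $G'$. Its
first part gives
\[
\partial\hat y=\widehat{\partial y}+(1+\tau)y.
\]
The subsets of $E\cup v_0$ are the sets $I$ and $I\cup v_0$ with $I\subset E$,
and $\tau_{I\cup v_0}=\tau_I\tau_{v_0}$. So by its second part, $\hat y$ lies
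in $\CFm(G')$ if and only if both $y$ and $\tau y$ lie in $B^-$. Therefore
\begin{equation}\label{eq:cone}
\CFm(G')=\mathrm{Cone}\bigl(1+\tau\colon B^-\cap\tau^{-1}B^-
\longrightarrow B^-\bigr).
\end{equation}
By Proposition~\ref{prop:dictionary} the source is $\bigoplus_iS_i$, the
target is $\bigoplus_iC_i^-$, and the maps $1$ and $\tau$ are $\eta_1$ and
$\eta_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:cone}, it remains to see that the homology of
$\mathbb X_\sigma(C)$ depends only on the equivalence class of the model $C$.
An equivalence restricts to a chain homotopy equivalence on each $S_i$ and on
each $C_i^-$, and it commutes with $\eta_1$ and $\eta_2$. It therefore induces
an $\F[U]$-linear chain map of the cones, which is an isomorphism on homology
by the five lemma.
\end{proof}

\begin{rem}
The coefficient $\sigma$, which is also the shift used in
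\cite[Section~5]{OSS}, cannot be replaced by the bare integer $m_0$ in
Theorem~\ref{thm:main}. If $G$ is a single $(-1)$-framed vertex, the master
complex is the same whether or not $v_0$ is joined to it
\cite[Examples~3.12]{OSS}. With $m_0=-2$ the two graphs have $\sigma=-1$ and
$\sigma=-2$, and they present $S^3$ and $\mathbb{RP}^3$.
\end{rem}

\subsection{Gradings and spin$^c$ structures}
The $\delta$-grading of $[K,E]$ is $|E|$. Under the isomorphism of
Theorem~\ref{thm:cone} it is unchanged on $C_i^-$ and raised by one on $S_i$.

The Maslov grading of $U^j[K,E]$ is
$-2j+2g[K,E]+|E|+\frac14(K^2+|\Vertices(G)|)$, where $K^2$ is computed with
the inverse of the intersection form. For $U^jK\otimes e_E$ the term $2g[K,E]$
drops out. If $\sigma<0$, $L|_G=K$ and $i(L)=i$, the orthogonality of $\Sigma$
and $H(G)$ gives $L^2=K^2+(2i-\sigma)^2/\sigma$. Hence the Maslov grading is
raised by
\[
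\frac{(2i-\sigma)^2+\sigma}{4\sigma}
\]
on $C_i^-$, and by one more on $S_i$.

The spin$^c$ structures on the 3-manifold of $G$ are the classes of $\Char(G)$
modulo the elements $2v^*$, $v\in\Vertices(G)$, and $C^-$ splits accordingly
into subcomplexes $\CFm(G,\s)$. By Lemma~\ref{lem:key}, the classes of
$\Char(G')$ modulo the same elements correspond to the pairs $(\s,i)$ with
$\CFm(G,\s)\subset C_i$. Adding $2v_0^*$ sends $(\s,i)$ to
$(\s+\lambda,i+\sigma)$, where $\s+\lambda$ is the class of $K+2\lambda$ for
$K\in\s$. So a spin$^c$ structure $\ts$ for $G'$ is an orbit
\begin{equation}\label{eq:orbit}
\ts=\{(\s+k\lambda,\,i+k\sigma)\mid k\in\Z\},
\end{equation}
and $\CFm(G',\ts)$ is the part of the cone indexed by this orbit. It follows
that an equivalence which preserves the gradings and the spin$^c$ splitting
induces an isomorphism of lattice homologies with the same properties.

\section{Appendix: removing the mapping cone}

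Theorem~\ref{thm:cone} did not use the definiteness of $G'$. When $G'$ is
negative definite, \eqref{eq:cone} can be simplified further. The argument
rests on the concavity of $f$ along a coordinate direction, which is used for
contracting a vertex in \cite[Section~6]{NC1}.

\begin{prop}
Suppose that $G'$ is negative definite, and let $\ts$ be the orbit
\eqref{eq:orbit}. Define integers $c_k$, $k\in\Z$, by $c_0=0$ and
$c_{k+1}=c_k+\lfloor i+k\sigma\rfloor$. Then $\HFm(G',\ts)$ is isomorphic to
the homology of the subcomplex
\[
D=\sum_{k\in\Z}U^{-c_k}N^{-k}\,\CFm(G,\s+k\lambda)\ \subset\ \CFinf(G,\s).
\]
\end{prop}

\begin{proof}
Replace $B$ by its summand belonging to $\ts$, which is
$\bigoplus_k\CFinf(G,\s+k\lambda)$. Let $\pi\colon B\to\CFinf(G,\s)$ be the
chain map equal to $\tau^{-k}=U^{-c_k}N^{-k}$ on the $k$-th summand, so that
$\pi(B^-)=D$. By \eqref{eq:cone} it suffices to show that the sequence
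\[
0\longrightarrow B^-\cap\tau^{-1}B^-\xrightarrow{\,1+\tau\,}B^-
\xrightarrow{\ \pi\ }D\longrightarrow0
\]
is exact. It is a direct sum over the $\tau$-orbits of the $\F$-basis elements
$y=U^jL\otimes e_E$ of $B$. By Proposition~\ref{prop:koszul}, $\tau^ky\in B^-$
if and only if $j+f(L,I+kv_0)\ge0$ for all $I\subset E$. Each of these
expressions is a quadratic polynomial in $k$ with leading coefficient
$m_0/2<0$, so the admissible $k$ form a finite interval of integers. The
corresponding summand of the sequence is therefore either zero or the
augmented cellular chain complex of a subdivided segment (possibly a point).
In both cases it is exact.
\end{proof}

This last statement concerns the lattice complex itself. For another model of
the master complex the interval property may fail, and one should use
$\mathbb X_\sigma$.

\begin{thebibliography}{9}

\bibitem{AJP}
R.~Akhmechet, P.~K. Johnson and S.~Park, \emph{Knot lattice homology and
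$q$-series invariants for plumbed knot complements}, arXiv:2403.14461.

\bibitem{BLZ}
M.~Borodzik, B.~Liu and I.~Zemke, \emph{Lattice homology, formality, and
plumbed L-space links}, arXiv:2210.15792.

\bibitem{lattice}
A.~N\'emethi, \emph{Lattice cohomology of normal surface singularities},
Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 507--543.

\bibitem{NC1}
S.~Niemi-Colvin, \emph{Invariance and naturality of knot lattice homology and
homotopy}, arXiv:2202.08941.

\bibitem{NC2}
S.~Niemi-Colvin, \emph{An iterable surgery formula on involutive knot lattice
homotopy}, arXiv:2407.15274.

\bibitem{OSS}
P.~Ozsv\'ath, A.~I. Stipsicz and Z.~Szab\'o, \emph{Knots in lattice homology},
Comment. Math. Helv. \textbf{89} (2014), 783--818. Numbered references are to
arXiv:1208.2617.

\bibitem{OSzplum}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{On the Floer homology of plumbed
three-manifolds}, Geom. Topol. \textbf{7} (2003), 185--224.

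\bibitem{OSzint}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and integer surgeries},
Algebr. Geom. Topol. \textbf{8} (2008), 101--153.

\bibitem{Zemke}
I.~Zemke, \emph{The equivalence of lattice and Heegaard Floer homology},
arXiv:2111.14962.

\end{thebibliography}

\end{document}
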